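\documentclass{article}
\usepackage{amssymb,amsmath}

\newtheorem{lemma}{Lemma}
\newtheorem{theorem}{Theorem}
\newtheorem{corollary}{Corollary}
\newtheorem{problem}{Problem}

\newcommand{\UG}[1]{U\!G({#1})}
\newcommand{\qed}{\hspace*{\fill} $\Box$}
\newcommand{\heading}[1]{\bigskip\centerline{\bf #1}\nopagebreak\medskip}
\begin{document}

\title{{\bf Vertex-disjoint directed and undirected cycles in digraphs with few transversal vertices}}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
A {\em transversal vertex} of a non-acyclic digraph $D$ is a vertex that lies on all of its directed cycles.
It is ${\cal NP}$-complete to decide whether some directed cycle of $D$ is vertex-disjoint from some cycle of the underlying graph.
Bang-Jensen, Kriesell, Maddaloni and Simonsen solved this problem in polynomial time for every fixed number $k$ of transversal vertices, with an exponent that grows with $k$.
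We show that it is fixed-parameter tractable: it can be solved in time $8^k|D|^{O(1)}$, and it has a kernel with $O(k^2)$ vertices and arcs.
Both results are tight in order.
An algorithm with running time $2^{o(k)}|D|^{O(1)}$ would refute the exponential time hypothesis, and a kernel of size $O(k^{2-\varepsilon})$ would imply ${\cal NP}\subseteq {\rm co}{\cal NP}/{\rm poly}$.
\end{abstract}

\section{Introduction}

Graphs and digraphs in this paper are finite. Loops and parallel edges or arcs are permitted, so a cycle can have length $1$ or $2$.
Undefined terms can be found in \cite{BJG}.
Forgetting the orientations of a digraph $D$ gives the graph $\UG{D}$.
Directed cycles and paths are called {\em dicycles} and {\em dipaths}, while a {\em cycle} is always undirected, and {\em disjoint} means vertex-disjoint.
We write $|D|$ for the number of vertices plus the number of arcs, and similarly for graphs.

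The {\em cyclomatic number} of a graph $G$ with $c$ components is $\mu(G)=|E(G)|-|V(G)|+c$.
It does not change when a path is contracted, provided that loops and parallel edges are kept.
Since $\mu(G)$ is the dimension of the cycle space, the cycles of $G$ can be listed in time $2^{\mu(G)}|G|^{O(1)}$.

The {\em dicycle transversal number} $\tau(D)$ is the least number of vertices whose removal makes $D$ acyclic.
If $\tau(D)=1$, then a vertex $v$ for which $D-v$ is acyclic is a {\em transversal vertex}, and $k(D)$ denotes the number of such vertices.
If $\tau(D)\neq 1$, we put $k(D)=0$.

Two disjoint cycles in a graph, and two disjoint dicycles in a digraph, can be found in polynomial time by the structure theorems of {\sc Lov\'asz} \cite{Lovasz} and {\sc McCuaig} \cite{McCuaig}.
The mixed version of the question behaves differently.

\begin{problem}\label{P1}
Does a given digraph $D$ have a dicycle that is disjoint from some cycle of $\UG{D}$?
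\end{problem}

This problem grew out of the work of {\sc Bang-Jensen} and {\sc Kriesell} on mixed linkages \cite{BK09}, and they solved it in polynomial time for strongly connected digraphs \cite{BK11}.
Together with {\sc Maddaloni} and {\sc Simonsen} they then treated arbitrary digraphs.

\begin{theorem}\label{old}{\rm \cite{BKMS14}}
Problem \ref{P1} can be solved in polynomial time, and the two cycles can be found if they exist,
\begin{itemize}
\item[(i)] for the digraphs with $\tau(D)\neq 1$, and
\item[(ii)] for each fixed $k$, for the digraphs with $\tau(D)=1$ and $k(D)\le k$.
\end{itemize}
For the class of all digraphs with $\tau(D)=1$ it is ${\cal NP}$-complete.
\end{theorem}

The running time stated in \cite{BKMS14} for (ii) is $\ell(D)^{k(D)}$ times a polynomial, where $\ell(D)$ is the largest number of internally disjoint paths between two transversal vertices.
As $\ell(D)$ can be linear in $|V(D)|$, the degree of this bound grows with $k(D)$.
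The same authors later studied the arc-disjoint variant \cite{BKMS16}, but we are not aware of any improvement of (ii).

We show that the degree need not depend on $k(D)$ at all, and that $k(D)$ even bounds the size of the instance after polynomial preprocessing.

\begin{theorem}\label{fpt}
Problem \ref{P1} can be solved in time $8^{k(D)}|D|^{O(1)}$. The algorithm finds the two cycles if they exist.
\end{theorem}

\begin{theorem}\label{kernel}
From a digraph $D$ one can compute in polynomial time an equivalent instance $D^*$ of Problem \ref{P1} with $k(D^*)\le k(D)$ and $|D^*|=O(k(D)^2+1)$.
\end{theorem}

Under standard assumptions, neither the order of the exponent in Theorem \ref{fpt} nor the degree in Theorem \ref{kernel} can be lowered.
We write ETH for the exponential time hypothesis.

\begin{theorem}\label{lower}
Consider Problem \ref{P1} for digraphs with $\tau(D)=1$, and let $\varepsilon>0$.
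\begin{itemize}
\item[(i)] Unless ETH fails, it cannot be solved in time $2^{o(k(D))}|D|^{O(1)}$.
\item[(ii)] Unless ${\cal NP}\subseteq {\rm co}{\cal NP}/{\rm poly}$, no polynomial time algorithm transforms its instances into equivalent instances, of any fixed problem, with $O(k(D)^{2-\varepsilon})$ bits.
\end{itemize}
\end{theorem}

In particular, we can locate the point at which the conclusion of Theorem \ref{old}(ii) ceases to hold.

\begin{corollary}\label{threshold}
Let $f:\mathbb{N}\to\mathbb{N}$ be such that $f(n)$ is computable in time polynomial in $n$, and restrict Problem \ref{P1} to the digraphs with $k(D)\le f(|V(D)|)$.
If $f(n)=O(\log n)$, then the problem is solvable in polynomial time.
If $f(n)/\log n\to\infty$, then it is not, unless ETH fails.
\end{corollary}

We do not claim that the base $8$ is optimal.
Theorem \ref{basetwo} below achieves base $2$ for a class that contains the hard instances of \cite{BKMS14}. We have not been able to do so in general.

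The transversal vertices cut the dicycles of $D$ into independent segments.
In \cite{BKMS14} a maximum system of disjoint paths is fixed in each segment, and it is shown that the dicycle needs to switch between these paths at most once per segment.
We borrow this decomposition and the notions of a bridge and a switch; Lemmas \ref{normal} and \ref{protect} are variants of the exchange argument given there.
However, we keep only two paths per segment.
The main new point is that, unless one of $O(k(D))$ explicit dicycles already yields a solution, these paths have only $O(k(D))$ connections leading from one segment to another.
This is proved in Section \ref{S2}.
Sections \ref{S3} and \ref{S4} derive Theorems \ref{fpt} and \ref{kernel}, and Section \ref{S5} contains the lower bounds.
Of Theorem \ref{old} we use only part (i).

\section{Digraphs \boldmath$D$ with \boldmath$\tau(D)=1$}\label{S2}

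We first remove the transversal vertices from the problem.
A {\em system} consists of a graph $G$ and $k\ge 0$ {\em segments} $S_1,\dots,S_k$.
The segments are pairwise disjoint acyclic digraphs, and each $\UG{S_i}$ is a subgraph of $G$.
Some vertices of $S_i$ are designated as {\em entries} and some as {\em exits}.
A {\em passage} of $S_i$ is a dipath in $S_i$ from an entry to an exit, possibly a single vertex.
We require that every segment has two disjoint passages.

A cycle of $G$ {\em spares} $S_i$ if it is disjoint from some passage of $S_i$, and it is {\em good} if it spares all segments.
Both properties can be tested in polynomial time.
We often use that a directed walk in an acyclic digraph is a dipath.

\begin{lemma}\label{translate}
The following can be done in polynomial time.
\begin{itemize}
\item[(i)] Given $D$ with $\tau(D)=1$, construct a system with at most $k(D)$ segments whose good cycles are exactly the cycles of $\UG{D}$ that are disjoint from some dicycle of $D$.
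\item[(ii)] Given a system with graph $G$ and $k\ge1$ segments, construct a digraph $D$ with $\tau(D)=1$, $k(D)=k$ and $|D|=O(|G|)$ which is a yes-instance of Problem \ref{P1} if and only if the system has a good cycle.
\end{itemize}
\end{lemma}

{\bf Proof.}
For (i), let $T$ be the set of transversal vertices, $k=|T|$ and $G=\UG{D}-T$.
Split one vertex of $T$ into a source $a_0$ and a sink $a_k$.
The resulting digraph is acyclic, and its $(a_0,a_k)$-dipaths correspond to the dicycles of $D$.
Each of them visits the other transversal vertices, by acyclicity always in the same order $a_1,\dots,a_{k-1}$.
So the dicycles are exactly the concatenations of one $(a_{i-1},a_i)$-dipath for each $i\in\{1,\dots,k\}$.

Let $S_i$ be induced by the inner vertices of the $(a_{i-1},a_i)$-dipaths.
By acyclicity, the $S_i$ are disjoint from each other and from $T$.
The entries of $S_i$ are the out-neighbours of $a_{i-1}$ in $S_i$, and the exits are the in-neighbours of $a_i$ in $S_i$.
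If $a_{i-1}a_i$ is an arc, we discard $S_i$, as a dicycle can use this arc without meeting $G$.
Otherwise $S_i$ has a passage, and a vertex on all of its passages would belong to $T$.
Hence $S_i$ has two disjoint passages by {\sc Menger}'s Theorem.
Every cycle that avoids a dicycle lies in $G$, and (i) follows.

For (ii), add vertices $a_1,\dots,a_k=a_0$, with arcs from $a_{i-1}$ to the entries of $S_i$ and from the exits of $S_i$ to $a_i$.
Keep the arcs of the segments, and replace every other edge $uv$ of $G$ by a new vertex with an arc to $u$ and an arc to $v$.
A dicycle of the resulting digraph $D$ consists of the $a_i$ and one passage of each segment, and every choice of passages occurs.
So the transversal vertices are exactly the $a_i$, and deleting them from $\UG{D}$ leaves a subdivision of $G$.
\qed

\heading{Rails.}

In each segment $S_i$ we fix two disjoint passages $P_i,P_i'$, called its {\em rails}.
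After shortening them, we may assume that the first vertex of a rail is its only entry and the last vertex is its only exit.
Let $W$ be the set of all vertices on rails.
We subdivide every edge that has both ends in $W$ and does not belong to a rail; if it is an arc of a segment, it becomes a dipath of that segment.
This does not change the problem, and afterwards the only edges with both ends in $W$ are those of the rails.

A cycle is {\em normal} if its intersection with each rail, as a subgraph, is empty or a path.

\begin{lemma}\label{normal}
If a system has a good cycle, then it has a good normal cycle.
\end{lemma}

{\bf Proof.}
Let $C$ be a good cycle with as few edges outside the rails as possible, and suppose that $C\cap P_i$ is disconnected.
A {\em gap} is a subpath of $P_i$ or $P_i'$ leading from one component of the intersection of that rail with $C$ to the next.
The ends of a gap $Q$ divide $C$ into two paths.
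Each of these contains an edge outside the rails, since the ends of $Q$ lie in different components.
Adding $Q$ to either path gives a cycle, which we call a {\em shortcut along $Q$}.

A shortcut has fewer edges outside the rails than $C$, and it spares all $S_j$ with $j\ne i$.
Therefore no shortcut spares $S_i$.
Note also that a subpath of $C$ which avoids the ends of $Q$ is disjoint from one of the two shortcuts along $Q$.

If $C\cap P_i'$ were empty or a path, then some shortcut along a gap of $P_i$ would avoid $P_i'$.
So both rails have gaps.
Let $Q,Q'$ be the first gaps of $P_i,P_i'$, and let $B$ be a passage of $S_i$ disjoint from $C$.
It meets $Q$, for otherwise it would avoid the shortcuts along $Q$.
Let $v$ be the last vertex of $B$ in $Q\cup Q'$; by symmetry we may assume that $v\in V(Q)$.
Follow $P_i$ up to $v$, and then $B$ from $v$ on.
This gives a passage which meets $C\cup Q'$ only in the first component $A$ of $C\cap P_i$.
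One of the shortcuts along $Q'$ avoids $A$, and so it spares $S_i$, a contradiction.
\qed

\heading{Rungs and links.}

A {\em bridge} is a component of $G-W$.
Consider the following condition.
\begin{itemize}
\item[(a)] Every bridge is a tree and is joined to each rail by at most one edge.
\end{itemize}
If (a) fails, then we find a cycle that meets at most one rail, and such a cycle is good.

Suppose that (a) holds.
A bridge adjacent to at most one rail meets no cycle.
A bridge adjacent to $P_i$, $P_i'$ and no other rail is a {\em rung of $S_i$}.
There is a unique path from $P_i$ to $P_i'$ through a rung.
We call it the {\em axis} of the rung, and its ends the {\em ends} of the rung.
A cycle that meets a rung contains its axis and no other vertex of it; we say that it {\em uses} the rung.
The axes of two rungs of $S_i$, together with subpaths of $P_i$ and $P_i'$, form a unique cycle, called a {\em cell} of $S_i$.

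All remaining bridges are adjacent to rails of at least two segments, and we call them {\em links}.
For a link $L$, let $d(L)\ge2$ be the number of edges between $L$ and $W$.

Let $H$ arise from $G$ by deleting all bridges other than links, contracting each rail to a vertex, and adding for each $i$ one new edge $e_i$ between the vertices obtained from $P_i$ and $P_i'$.
The system is {\em tame} if it satisfies (a) and
\begin{itemize}
\item[(b)] no cell is good,
\item[(c)] $\mu(H)\le 3k$ and $\sum_L d(L)\le 8k$, where $L$ ranges over all links.
\end{itemize}

\begin{lemma}\label{tame}
In polynomial time we can either find a good cycle or establish that the system is tame.
\end{lemma}

{\bf Proof.}
We test (a) and (b) directly, and may assume that they hold and that $k\ge1$.
For (c) we use the standard small sample space for pairwise independent bits (see, for instance, \cite{Luby}).
Choose $q$ with $k<2^q\le2k$, and distinct nonzero vectors $u_1,\dots,u_k\in\mathbb{F}_2^q$.
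For $w\in\mathbb{F}_2^q$, obtain $G_w$ from $G$ by deleting, for each $i$, the vertices of $P_i$ if $w\cdot u_i=0$ and the vertices of $P_i'$ otherwise.
A cycle in one of these at most $2k$ graphs is good.
So we may assume that every $G_w$ is a forest.

Consider a component $H_0$ of $H$.
Because of the edges $e_i$, it contains both rails of some $h\ge1$ segments and no further rail.
Let $d_w(L)$ be the number of edges from a link $L$ to rails that survive in $G_w$.
The links of $H_0$ connect $h$ surviving rails without forming a cycle, so
\[ \sum_{L\subseteq H_0}\max\{d_w(L)-1,0\}\le h-1 . \]
Now choose $w$ uniformly at random.
Each rail survives with probability $1/2$, and two rails of different segments survive independently.
If $d(L)=2$, then the two rails adjacent to $L$ belong to different segments, and the term of $L$ has expectation $1/4$.
If $d(L)\ge3$, then its expectation is at least $d(L)/2-1$.
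In both cases it is at least $(d(L)-1)/4$. Hence
\[ \sum_{L\subseteq H_0}(d(L)-1)\le 4(h-1). \]
Contracting the links, which are trees, we obtain
\[ \mu(H_0)=\sum_{L\subseteq H_0}(d(L)-1)+h-2h+1\le 3(h-1). \]
Summing over all components and using $d(L)\le2(d(L)-1)$ gives (c).
\qed

Let $K$ be a cycle of $H$, and select a rung of $S_i$ for every edge $e_i$ of $K$.
Replace each such $e_i$ by the axis of the selected rung, and expand each contracted rail on $K$ to the subpath needed to close the cycle.
The result is a normal cycle of $G$, which we call a {\em lift} of $K$.
It uses at most one rung of each segment.

\begin{lemma}\label{lift}
If a tame system has a good cycle, then some lift of a cycle of $H$ is good.
\end{lemma}

{\bf Proof.}
Take a good normal cycle $C$ from Lemma \ref{normal}.
At most two of its edges leave any given rail.
If $C$ used two rungs of the same segment, it would therefore be a cell, contrary to (b).
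So contracting the rails and replacing axes by the edges $e_i$ turns $C$ into a cycle of $H$, of which $C$ is a lift.
\qed

\section{Digraphs \boldmath$D$ with \boldmath$\tau(D)=1$ and \boldmath$k$ transversal vertices}\label{S3}

For a tame system we can afford to inspect all cycles of $H$.
What remains is the choice of rungs, whose number is not bounded in terms of $k$.
These choices interact, because a rung of one segment may contain a passage of another.
Call a rung {\em occupied} if it contains a passage of some segment, and {\em vacant} otherwise.

\begin{lemma}\label{inside}
In a tame system, let $i\neq j$.
A passage of $S_i$ that meets a rung of $S_j$ is contained in that rung.
If such a passage exists, then $S_i$ has at most one rung.
\end{lemma}

{\bf Proof.}
The passage is connected and avoids $P_j\cup P_j'$, where all outside neighbours of the rung lie.
This gives the first statement.
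A cell of $S_i$ would avoid this passage, as well as the rails of all other segments.
It would thus be good, contrary to (b).
\qed

{\bf Proof of Theorem \ref{fpt}.}
By Theorem \ref{old}(i) and Lemma \ref{translate}(i), it suffices to find a good cycle in a system with $k$ segments, if there is one, in time $8^k|G|^{O(1)}$.
A dicycle avoiding it is then found by a search in $D$.
By Lemma \ref{tame} we may assume that the system is tame.

Suppose first that some segment has two occupied rungs $R_1,R_2$.
For $t\in\{1,2\}$ choose a passage $B_t$ in $R_t$, and form a system with $k-1$ segments by deleting $V(B_t)$ from $G$ and discarding the segment to which $B_t$ belongs.
A good cycle of either new system is good in the old one.
Conversely, a good lift avoids $R_1$ or $R_2$, so it is a good cycle of one of the new systems.
By Lemma \ref{lift} it suffices to solve both recursively.
We keep the rails of the remaining segments, so that no further edges need to be subdivided.

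Now suppose that every segment has at most one occupied rung.
We list the cycles $K$ of $H$, of which there are at most $8^k$ by (c).
For each $K$ we build at most one lift, choosing a rung for every edge $e_i$ of $K$ as follows.
\begin{itemize}
\item If $S_i$ has no rung, abandon $K$. If it has exactly one rung, choose it.
\item If $S_i$ has at least two rungs, then by Lemma \ref{inside} its passages meet no rung of another segment.
So whether a lift of $K$ spares $S_i$ depends only on the rung chosen for $e_i$.
Choose a vacant rung for which $S_i$ is spared, if there is one.
Otherwise choose the occupied rung, or abandon $K$ if there is none.
\end{itemize}
We then test whether the resulting lift $C^*$ is good.

We claim that this test succeeds whenever $K$ has a good lift $C$.
The rungs of $C$ show that $K$ is not abandoned.
They also show that, wherever our choice for $e_i$ differs from that of $C$, we have chosen a vacant rung and $C^*$ spares $S_i$.
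Let $S_j$ be any other segment, and let $B$ be a passage of $S_j$ avoiding $C$.
The vertices of $C^*$ outside $C$ lie on rails or in vacant rungs of segments other than $S_j$.
By Lemma \ref{inside}, $B$ contains none of them.
So $C^*$ is good, and by Lemma \ref{lift} the algorithm is correct.

The recursion tree is binary, and a leaf at depth $j$ takes time $8^{k-j}|G|^{O(1)}$.
The total time is therefore $8^k|G|^{O(1)}$.
\qed

The bound $\ell(D)^{k(D)}$ is largest when the segments have many disjoint passages.
For such segments we can in fact do better than Theorem \ref{fpt}.

\begin{lemma}\label{triples}
Let $k$ disjoint triples of vertices be given in a graph $G$ with $\mu(G)>k$.
Then a cycle that misses a vertex of every triple exists and can be found in polynomial time.
\end{lemma}

{\bf Proof.}
The case $k=0$ is clear.
For $k\ge1$ it suffices, by induction, to find a vertex $v$ in some triple with $\mu(G-v)>k-1$.
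Let $G_0$ be obtained from $G$ by repeatedly deleting vertices of degree at most $1$, so that $\mu(G_0)=\mu(G)$.
Deleting a vertex of degree $d\geq1$ lowers the cyclomatic number by at most $d-1$.
Hence any vertex of a triple will do that lies outside $G_0$ or has degree $2$ in $G_0$.

If there is no such vertex, let $v$ have the smallest degree $d\ge3$ in $G_0$ among the $3k$ vertices of the triples.
As $G_0$ has minimum degree at least $2$, we have $\mu(G_0)\ge 1+3k(d-2)/2$. Thus
\[ \mu(G-v)\ge\mu(G_0)-(d-1)\ge(d-2)(3k/2-1)>k-1, \]
as required.
\qed

\begin{theorem}\label{basetwo}
Suppose that each of the $k$ segments of a system has either three disjoint passages or only two passages altogether.
Then in time $2^k|G|^{O(1)}$ we can find a good cycle or decide that there is none.
\end{theorem}

{\bf Proof.}
For each of the $h$ segments with only two passages, delete one of the two passages and discard the segment.
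This gives $2^h$ systems with $k-h$ segments, and it suffices to solve these.
If the graph of such a system has cyclomatic number at most $k-h$, we test all of its cycles.
Otherwise we contract three disjoint passages in every segment and apply Lemma \ref{triples}.
The cycle obtained expands to a good cycle.
\qed

Theorem \ref{basetwo} applies whenever the segments have no arcs, which is the case in the ${\cal NP}$-completeness proof of \cite{BKMS14}.

\section{Reduction to digraphs \boldmath$D$ with \boldmath$|D|=O(k^2)$}\label{S4}

In this section we consider a tame system with $k\ge1$ segments.
We mark $O(k^2)$ paths that suffice to exhibit a good cycle together with the passages avoiding it.
Everything else is then deleted.

\heading{Switches.}

Extend $S_i$ by auxiliary vertices $s_i,t_i$ outside $G$, with arcs from $s_i$ to all entries and from all exits to $t_i$.
A {\em switch} of $S_i$ is a dipath of the extended segment that starts in $s_i$ or on a rail, ends in $t_i$ or on a rail, and has at least one inner vertex but no inner vertex on a rail.
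Its inner vertices form its {\em interior}, which lies in one bridge.
By (a) there are only polynomially many switches, and we can list them.

A switch from $s_i$ to $t_i$ is {\em loose}.
The interiors of the loose switches are the passages that avoid the rails.
By (a), no switch has both ends on the same rail.
So every switch is {\em forward}, meaning that it leads from $V(P_i)\cup\{s_i\}$ to $V(P_i')\cup\{t_i\}$, or {\em backward}, which is the same with the rails interchanged.
Loose switches are both.

Let $U\subseteq V(P_i\cup P_i')$.
A switch of $S_i$ from $v$ to $w$ {\em jumps} $U$ if
\begin{itemize}
\item $v=s_i$, or $v$ strictly precedes all vertices of $U$ on the rail of $v$, and
\item $w=t_i$, or $w$ strictly follows all vertices of $U$ on the rail of $w$.
\end{itemize}
A switch jumps a union of sets exactly when it jumps each of them, and it jumps a subpath of a rail exactly when it jumps the ends of that subpath.
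It {\em protects} $S_i$ from a cycle $C$ if it jumps $V(C)\cap V(P_i\cup P_i')$ and its interior avoids $C$.

\begin{lemma}\label{protect}
If a switch $Q$ protects $S_i$ from a cycle $C$, then some passage contained in $P_i\cup P_i'\cup Q$ avoids $C$.
Conversely, if a normal cycle $C$ meets both rails of $S_i$ and spares $S_i$, then some switch protects $S_i$ from $C$.
\end{lemma}

{\bf Proof.}
Let $Q$ lead from $v$ to $w$.
Follow the rail of $v$ up to $v$, then the interior of $Q$, and then the rail of $w$ from $w$ on, omitting the first part if $v=s_i$ and the last if $w=t_i$.
This is a passage avoiding $C$.

For the converse, extend a passage avoiding $C$ to an $(s_i,t_i)$-dipath $B$.
Each vertex of $B$ on a rail either precedes or follows the path in which $C$ meets that rail.
Call it {\em early} or {\em late} accordingly, and let $s_i$ be early and $t_i$ late.
Let $v$ be the last early vertex of $B$, and let $w$ be the first late vertex after $v$.
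No vertex of $B$ between $v$ and $w$ lies on a rail.

An arc $vw$ would have to be an arc of a rail, or lead from $s_i$ to the first vertex of a rail, or from the last vertex of a rail to $t_i$.
As $C$ meets both rails, none of these leads from an early to a late vertex.
So the part of $B$ from $v$ to $w$ is a switch, and it protects $S_i$ from $C$.
\qed

A switch is {\em local} if it is not loose and its interior does not lie in a link.
For local switches the condition on the interior is redundant.

\begin{lemma}\label{local}
A local switch of $S_i$ that jumps $V(C)\cap V(P_i\cup P_i')$ protects $S_i$ from the cycle $C$.
\end{lemma}

{\bf Proof.}
The switch has an end $x$ on a rail of $S_i$, and $x\notin V(C)$.
The bridge containing its interior either meets no cycle at all, or is a rung with end $x$.
In both cases $C$ avoids this bridge.
\qed

\heading{Marking.}

A link $L$ together with its $d(L)$ edges to the rails is a tree.
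The {\em core} of $L$ is the smallest subtree containing these edges, so it has $d(L)$ leaves.
Its vertices of degree at least $3$, the {\em branch vertices}, cut it into at most $2d(L)$ paths.
A {\em piece} is a single branch vertex, or the nonempty set of inner vertices of one of these paths.
Every cycle meets $L$ in a union of pieces.
A {\em terminal} is a vertex of a rail that is adjacent to a link.
By (c), there are $O(k)$ pieces and $O(k)$ terminals in total.

Call a segment $S_j$ {\em safe} if it has a passage that avoids the rails and meets no cycle of $G$, or if it has passages in two different rungs of the same segment.
If $S_j$ is not safe, then the interior of each of its loose switches lies in a link, or lies in a rung and meets the axis of that rung.
A rung is {\em critical} if it contains a passage of a segment that is not safe, and {\em ordinary} otherwise.
Each segment has at most $k$ critical rungs.

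We mark switches and rungs in four steps.
Whenever an object asked for does not exist, nothing is marked in its place.
\begin{itemize}
\item[(1)] Two switches of the same segment with interiors in the same link are {\em equivalent} if they have the same ends and their interiors meet the same pieces.
Mark one switch in every equivalence class.
\item[(2)] For each safe segment, mark the one or two loose switches given by passages that show it to be safe.
Mark all critical rungs.
For each segment $S_j$ that is not safe, and each rung containing a passage of $S_j$, mark one loose switch of $S_j$ with interior in that rung.
\item[(3)] For each switch $Q$ marked in (1) or (2), say of $S_i$, mark an ordinary rung of $S_i$ whose ends are jumped by $Q$.
For each $i$ and each pair of terminals $a\in V(P_i)$, $a'\in V(P_i')$, mark an ordinary rung $R$ of $S_i$ such that some local switch of $S_i$ jumps $a$, $a'$ and the ends of $R$.
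\item[(4)] For each $i$, let $u\in V(P_i)$ be any terminal or end of a marked rung.
Among the forward local switches of $S_i$ that start in $s_i$ or strictly before $u$, mark one whose end is as late as possible on $P_i'$, where $t_i$ counts as latest.
Do the same for $u\in V(P_i')$ with backward switches.
\end{itemize}

\begin{lemma}\label{count}
The marking takes polynomial time and marks $O(k^2)$ objects.
\end{lemma}

{\bf Proof.}
The time bound is clear, since all switches can be listed.
Consider step (1).
For a given segment and link there are at most nine possibilities for the ends of a switch, by (a).
Interiors meeting no piece, or just one, thus account for $O(k^2)$ classes, as there are $k$ segments, $O(k)$ links and $O(k)$ pieces.
Otherwise the interior meets the core in a path, and the pieces it meets are determined by the first and the last of them.
Moreover, this path contains a branch vertex, which determines the segment.
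This gives $O(k^2)$ further classes.

Step (2) marks $O(k)$ objects per segment.
Step (3) marks at most one rung per switch marked before and one per pair of terminals.
Step (4) marks at most one switch per terminal and two per marked rung.
\qed

\begin{lemma}\label{marked}
If the system has a good cycle, then there is a lift $C^*$ using only marked rungs such that every segment has a rail disjoint from $C^*$ or is protected from $C^*$ by a marked switch.
\end{lemma}

{\bf Proof.}
By Lemma \ref{lift}, some cycle $K$ of $H$ has a good lift $C$.
Let $I$ be the set of all $i$ such that $S_i$ is not safe and $C$ meets both of its rails.
For $i\in I$, Lemma \ref{protect} provides a switch $Q_i$ protecting $S_i$ from $C$.

If the interior of $Q_i$ lies in a link, we replace $Q_i$ by the equivalent marked switch, which also protects $S_i$ from $C$.
If $Q_i$ is loose and its interior is not in a link, then this interior meets the axis of a critical rung.
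So $C$ does not use that rung, and we replace $Q_i$ by the loose switch of $S_i$ marked there in (2).
Now every $Q_i$ is local or has been marked in (1) or (2).

Next, for each $i$ such that $C$ uses an ordinary rung $R$ of $S_i$, we choose a marked ordinary rung $R^*$ of $S_i$ to take its place.
Let $a,a'$ be the terminals at which $C$ leaves $P_i,P_i'$ towards links.
\begin{itemize}
\item If $S_i$ is safe, then its marked loose switches jump every set, so (3) has marked some ordinary rung $R^*$ of $S_i$.
\item If $i\in I$ and $Q_i$ is not local, then $Q_i$ jumps $a$, $a'$ and the ends of $R$.
So (3) has marked an ordinary rung $R^*$ whose ends $Q_i$ jumps.
\item If $i\in I$ and $Q_i$ is local, then $R$ shows that (3) has marked a rung $R^*$ for the pair $a,a'$.
We replace $Q_i$ by a local switch that jumps $a$, $a'$ and the ends of $R^*$.
\end{itemize}
Let $C^*$ be the lift of $K$ obtained by these exchanges.
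It uses only marked rungs, meets the same rails as $C$, and agrees with $C$ on all links and critical rungs.
For each $i\in I$, the switch $Q_i$ jumps $V(C^*)\cap V(P_i\cup P_i')$.

It remains to find the protecting marked switches.
A safe segment is protected by one of the switches marked for it in (2), since $C^*$ uses at most one rung of each segment.
If $i\in I$ and $Q_i$ is not local, then $Q_i$ is marked and its interior lies in a link or a critical rung.
This interior therefore still avoids $C^*$.

Finally, let $i\in I$ and let $Q_i$ be local, without loss of generality forward.
The first vertex $u$ of $C^*\cap P_i$ is a terminal or an end of a marked rung.
So $Q_i$ was a candidate for $u$ in step (4).
The switch marked there starts in $s_i$ or strictly before $u$, and it ends no earlier than $Q_i$.
Hence it jumps $V(C^*)\cap V(P_i\cup P_i')$, and it protects $S_i$ from $C^*$ by Lemma \ref{local}.
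\qed

{\bf Proof of Theorem \ref{kernel}.}
If $\tau(D)\ne1$, we solve the problem by Theorem \ref{old}(i).
Otherwise we apply Lemmas \ref{translate}(i) and \ref{tame}.
This again settles the problem if a good cycle is found, or if there is no segment, in which case $G$ is a forest by (a).
In these cases we output two vertices with a loop at each, or one isolated vertex, according to the answer.
So we may assume that we have a tame system with $1\le k\le k(D)$ segments, and we carry out the marking.

Let ${\cal L}$ consist of the following paths of $G$:
\begin{itemize}
\item the rails;
\item for each link $L$, at most $d(L)$ paths between leaves of its core whose union is the core;
\item the axes of the marked rungs;
\item the marked switches, with the auxiliary vertices removed.
\end{itemize}
Then $|{\cal L}|=O(k^2)$ by (c) and Lemma \ref{count}.
Let $G'$ be the union of these paths, and let $S_i'$ be the union of those that are rails or marked switches of $S_i$.
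The entries of $S_i'$ are the first vertices of its rails and of the interiors of its marked switches starting in $s_i$. The exits are defined symmetrically.

This is a system with $k$ segments.
Its good cycles are good in the old system, because $G'\subseteq G$ and every passage of $S_i'$ is a passage of $S_i$.
Conversely, if the old system has a good cycle, then the cycle $C^*$ of Lemma \ref{marked} lies in $G'$, and it is good in the new system by Lemma \ref{protect}.

Call a vertex of $G'$ {\em special} if it is an end of a member of ${\cal L}$ or has degree at least $3$.
All other vertices have degree $2$, so the edges of $G'$ fall into paths between special vertices with no special inner vertex. We call these paths {\em strands}.

Each member of ${\cal L}$ other than a rail lies in the tree formed by one bridge and its edges to $W$, and it meets $W$ at most in its ends.
Suppose that $h$ members lie in the same tree.
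Their union is a forest with at most $2h$ leaves, and hence with at most $2h$ vertices of degree at least $3$.
So it contains $O(h)$ special vertices and $O(h)$ strands.
Every special vertex on a rail is an end of a member of ${\cal L}$.
Altogether there are $O(k^2)$ special vertices and $O(k^2)$ strands.

Every member of ${\cal L}$ is a union of strands or a single special vertex.
Hence each strand is either a dipath of some $S_i'$, or has neither an edge nor an inner vertex in any segment.
All entries and exits are special.
We may therefore replace each strand by a single edge, oriented like the strand if it lies in a segment, without affecting the existence of a good cycle.
The resulting system has size $O(k^2)$, and Lemma \ref{translate}(ii) turns it into the required digraph $D^*$.
\qed

\section{Hard digraphs \boldmath$D$ with \boldmath$\tau(D)=1$}\label{S5}

Both lower bounds come from one reduction.
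It is the chain of variable gadgets from \cite{BKMS14}, applied to clauses of arbitrary length.
What matters is that the number of transversal vertices does not depend on these lengths.

\begin{lemma}\label{sat}
Let ${\cal F}$ be a formula in conjunctive normal form with $n\ge2$ variables and $m$ nonempty clauses.
In polynomial time we can construct a digraph $D$ with $\tau(D)=1$ and $k(D)=n+m$ which is a yes-instance of Problem \ref{P1} if and only if ${\cal F}$ is satisfiable.
\end{lemma}

{\bf Proof.}
Repeating a literal if necessary, we may assume that each clause has at least two occurrences of literals.
Take vertices $h_1,\dots,h_n=h_0$, and for each variable $x_i$ join $h_{i-1}$ to $h_i$ by two new paths $T_i$ and $F_i$.
The path $T_i$ has an inner vertex $y_i$ and one further inner vertex for each occurrence of $\bar x_i$.
The path $F_i$ has an inner vertex $z_i$ and one further inner vertex for each occurrence of $x_i$.
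Call this graph $G$.

The segments are the $n$ sets $\{y_i,z_i\}$ and, for each clause, the set of vertices representing its occurrences of literals.
They have no arcs, and each of their vertices is both an entry and an exit.
So a cycle is good if and only if it contains no segment entirely.

The cycles $T_i\cup F_i$ are not good.
Every other cycle of $G$ contains exactly one of $T_i,F_i$ for each $i$.
These cycles correspond to the truth assignments, where $x_i$ is true if $T_i$ is used.
Such a cycle misses $y_i$ or $z_i$ for each $i$, and it misses the vertex of an occurrence exactly when that literal is true.
Hence it is good if and only if the assignment satisfies ${\cal F}$.
Now apply Lemma \ref{translate}(ii).
\qed

We need two known results.
The first follows from the sparsification lemma of {\sc Impagliazzo}, {\sc Paturi} and {\sc Zane}, and the second is due to {\sc Jansen} and {\sc Pieterse}.

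\begin{theorem}\label{ipz}{\rm \cite{IPZ}}
Unless ETH fails, {\sc 3SAT} with $n$ variables and $m$ clauses cannot be solved in time $2^{o(n+m)}$.
\end{theorem}

\begin{theorem}\label{jp}{\rm \cite{JP}}
Let $\varepsilon>0$.
Unless ${\cal NP}\subseteq {\rm co}{\cal NP}/{\rm poly}$, no polynomial time algorithm transforms the $n$-vertex instances of {\sc Dominating Set} into equivalent instances, of any fixed problem, with $O(n^{2-\varepsilon})$ bits.
\end{theorem}

{\bf Proof of Theorem \ref{lower}.}
Part (i) is immediate from Lemma \ref{sat} and Theorem \ref{ipz}.

For (ii) we may assume that $\varepsilon<1$.
Consider the question whether a graph on $n\ge2$ vertices has a dominating set of size at most $b\le n$.
Introduce a variable $x_v$ for each vertex $v$, and a clause $\bigvee_{u\in N[v]}x_u$ for each closed neighbourhood $N[v]$.
The condition $\sum_v x_v\le b$ is computed by a circuit with $O(n\log n)$ gates of fan-in at most $2$, which adds the variables one by one to a binary counter and compares the result with $b$.
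We express this circuit by one variable and a bounded number of clauses per gate, and add a clause requiring the output to be true.

Lemma \ref{sat} now yields an equivalent instance $D$ of Problem \ref{P1} with $k(D)=O(n\log n)$.
Compressing $D$ to $O(k(D)^{2-\varepsilon})$ bits would compress the original instance to $O(n^{2-\varepsilon/2})$ bits, and Theorem \ref{jp} applies.
\qed

A digraph $D^*$ can be written down with $O(|D^*|\log|D^*|)$ bits.
So, under the assumption of Theorem \ref{lower}(ii), the exponent $2$ in Theorem \ref{kernel} cannot be replaced by any smaller constant.

{\bf Proof of Corollary \ref{threshold}.}
The first statement follows from Theorem \ref{fpt}.
For the second, take an instance of {\sc 3SAT} with $n$ variables and $m$ clauses, and let $D$ be the digraph from Lemma \ref{sat}.
Add isolated vertices to $D$ until $f(|V(D)|)\ge n+m$.
This changes neither $k(D)$ nor the answer.
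Since $f(N)/\log N\to\infty$, the padded digraph has size $2^{o(n+m)}$.
A polynomial time algorithm for the restricted problem would therefore refute ETH by Theorem \ref{ipz}.
\qed

\end{document}
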